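\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\E{\mathbb E}
\def\G{\Gamma}
\def\B{\mathcal B}
\def\CC{\mathcal C}
\def\I{\mathcal I}
\def\V{\mathcal V}
\def\W{\mathcal W}
\def\Y{\mathcal Y}
\def\ZZ{\mathcal Z}

\begin{document}

\title[Pointwise multiple ergodic theorems for distal actions]
{Pointwise multiple ergodic theorems for distal actions of arbitrary countable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_1,\ldots,T_d$ be commuting measure preserving actions of a countable
group $\G$ which together form a distal system. We prove that for bounded
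$f_1,\ldots,f_d$ the averages
$$\sum_{g\in\G}\beta_N(g)\,f_1(T_1^gx)f_2(T_1^gT_2^gx)\cdots f_d(T_1^g\cdots T_d^gx)$$
converge almost everywhere whenever the weights $\beta_N$ are asymptotically
stationary and satisfy the pointwise ergodic theorem for one function. The
limit does not depend on the weights.

This gives the pointwise form of the theorem of Austin and Zorin-Kranich for
distal systems, along every tempered F{\o}lner sequence of every countable
amenable group. It applies equally to random walks on non-amenable groups.
We also construct a distal action of the lamplighter group whose double
averages diverge.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

In what follows $\G$ is a countable group, and a {\em system} $(X,\mu,S)$ is a
standard probability space with a measure preserving left action $g\mapsto S^g$
of $\G$. Ergodicity is never assumed. Actions $T_1,\ldots,T_d$ on $(X,\mu)$
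{\em commute} if $T_i^gT_j^h=T_j^hT_i^g$ for $i\ne j$ and $g,h\in\G$. They then
define an action of $\G^d$, and each
$$S_i^g=T_1^g\cdots T_i^g,\qquad 1\le i\le d,$$
is an action of $\G$. When $\G$ is abelian, every tuple of commuting actions
arises as $(S_1,\ldots,S_d)$. We study the averages
\begin{equation}\label{avg}
\sum_{g\in\G}\beta_N(g)\,f_1(S_1^gx)\cdots f_d(S_d^gx),
\end{equation}
where the $\beta_N$ are probability measures on $\G$. For F{\o}lner averages on
an amenable group they converge in norm \cite{Austin,ZK}. The problem addressed
here is their convergence almost everywhere.

We let $N$ range over $\N^s$ for some $s\ge1$, and $N\to\infty$ means that each
coordinate of $N$ tends to infinity. A probability measure on $\G$ is
{\em generating} if its support generates the group $\G$.

\begin{de}
The family $\beta=(\beta_N)$ is {\em admissible} if it has the following two
properties.
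\begin{itemize}
\item[(S)] There is a generating measure $\kappa$ with
$\|\kappa*\beta_N-\beta_N\|_{\ell^1(\G)}\to0$.
\item[(P)] For every system $(X,\mu,S)$ and every $f\in L^\infty(\mu)$, the
averages $\sum_g\beta_N(g)f(S^gx)$ converge a.e.
\end{itemize}
\end{de}

Here are four examples.
\begin{enumerate}
\item The uniform measures on a tempered left F{\o}lner sequence of an amenable
group. Property (S) holds for every $\kappa$, and (P) is Lindenstrauss's
theorem \cite{Lin}.
\item The uniform measures on the boxes $[1,N_1]\times\cdots\times[1,N_s]$ of
$\Z^s$, with no relation among the sides. Here (P) is due to Dunford and Zygmund
\cite[Chapter 6]{Krengel}.
\item For any $\G$ and any generating $\kappa$, the random walk averages
\begin{equation}\label{kappa}
\kappa_N=\frac1N\sum_{j=1}^N\kappa^{*j}.
\end{equation}
Here (P) is the Hopf--Dunford--Schwartz theorem \cite[Chapter 1]{Krengel}.
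Thus every countable group has admissible families.
\item The Ces\`aro means of the uniform measures on the spheres of a finitely
generated free group. Property (S) holds with $\kappa$ uniform on the sphere of
radius one, and (P) is proved in \cite{NS}.
\end{enumerate}

Distality is meant in the measure theoretic sense; see Subsection
\ref{ss-distal}. Our main result is the following.

\medskip
\noindent{\bf Theorem A:} {\em Let $T_1,\ldots,T_d$ be commuting actions of a
countable group $\G$ on $(X,\mu)$ and let $f_1,\ldots,f_d\in L^\infty(\mu)$.
Suppose that for $2\le i\le d$ the function $f_i$ is measurable with respect to
a distal factor of $(X,\mu,S_i)$. Then there is $L\in L^\infty(\mu)$ such that,
for every admissible family, the averages \eqref{avg} converge to $L$ a.e.

In particular, if the action of $\G^d$ is distal, this holds for all
$f_1,\ldots,f_d\in L^\infty(\mu)$.}
\medskip

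Nothing is required of $f_1$. The proof also describes the orbit of a typical
diagonal point.

\medskip
\noindent{\bf Theorem B:} {\em Suppose that $X$ is a compact metric space, that
the maps $T_i^g$ are homeomorphisms, and that the action of $\G^d$ on $(X,\mu)$
is distal. Then there are probability measures $\mu_x$ on $X^d$, invariant and
ergodic under $S_1\times\cdots\times S_d$ for a.e.\ $x$, such that for every
admissible family and a.e.\ $x$,
$$\sum_g\beta_N(g)\,\delta_{(S_1^gx,\ldots,S_d^gx)}\longrightarrow\mu_x
\quad\text{in the weak$^*$ topology}.$$}

We record two consequences of Theorem A.

\begin{cor}\label{cor}
\begin{enumerate}
\item Suppose that an admissible family satisfies {\rm (P)} for all integrable
functions, as in examples {\rm (1), (3)} and {\rm (4)}. Then \eqref{avg} converges
a.e.\ for functions $f_i\in L^{p_i}(\mu)$ measurable as in Theorem A, provided
$1\le p_i<\infty$ and $\sum_i1/p_i\le1$.
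\item Suppose that $\G$ is amenable and the action of $\G^d$ is distal. Let
$A\subset X$ be measurable and let $(F_N)$ be a tempered left F{\o}lner sequence.
For a.e.\ $x\in A$, the density of $\{g: S_1^gx,\ldots,S_d^gx\in A\}$ along
$(F_N)$ exists and is positive.
\end{enumerate}
\end{cor}

Distality does not make up for a lack of commutativity, even when $\G=\Z$ and the
transformations generate a metabelian group.

\medskip
\noindent{\bf Theorem C:} {\em There are a distal action of $(\Z/2\Z)\wr\Z$ on a
probability space, two transformations $T,S$ from this action, and a function $f$
with values $\pm1$, such that
$$\frac1N\sum_{n=0}^{N-1}f(T^nx)f(S^nx)$$
diverges almost everywhere and in $L^2$.}
\medskip

We do not treat the convergence of \eqref{avg} without the distality hypothesis
on $f_2,\ldots,f_d$.

\subsection{Backgrounds}

\subsubsection{Ergodic averages over the integers}
Norm convergence of multiple averages is due to Host and Kra \cite{HK} for the
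powers of one transformation, to Tao \cite{Tao} for commuting transformations, and
to Walsh \cite{Walsh} for polynomial iterates in a nilpotent group.

For the powers of one transformation, almost everywhere convergence with two
functions is Bourgain's theorem \cite{Bourgain}. A recent preprint of OpenAI
\cite{OpenAI}, together with its companion papers, treats three functions in any
system and any number of functions in a mixing system.

The distal case goes back to Lesigne \cite{Lesigne}. Huang, Shao and Ye
\cite{HSY} proved pointwise convergence for any number of powers of an ergodic
distal transformation. Donoso and Sun \cite{DS} extended this to ergodic distal
systems of commuting transformations. Their theorem is the closest predecessor
of Theorem A: it is the case in which $\G=\Z$, the measure $\beta_N$ is uniform
on an initial interval, and the whole $\Z^d$-action is ergodic and distal.

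\subsubsection{Ergodic averages over other groups}
Bergelson, McCutcheon and Zhang \cite{BMZ} introduced the averages \eqref{avg}
for amenable groups and handled $d=2$. For every $d$, norm convergence was proved
by Zorin-Kranich \cite{ZK} and by Austin \cite{Austin}, who also proved multiple
recurrence. These papers do not address pointwise convergence. The pointwise
theorems listed above all concern intervals of integers, and those of
\cite{HSY,DS} depend on nilfactors or sated extensions and on strictly ergodic
models. The proof below uses none of these tools and no norm convergence theorem
for multiple averages. This is why amenability can be dropped.

On the negative side, Bergelson and Leibman \cite{BL} showed that double averages
can diverge for actions of solvable groups of exponential growth. Theorem C shows
that this can happen for a distal action.

\subsection{Main ideas of the proofs}

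We argue by induction on $d$. The averages \eqref{avg} give rise to a limit
coupling $\lambda$. It is only stationary at first sight, but distality forces it
to be invariant. This is a relative form of stiffness in the sense of Furstenberg
\cite{F98}.

From $\lambda$ we obtain {\em dual functions}, which generate a factor $\ZZ$ of
$(X,\mu,S_d)$. If $f_d$ is a product of dual functions, then \eqref{avg} is an
integral of averages of length $d-1$ on an extension of $X$. Shortening an average
by means of dual functions is an idea from the proofs of norm convergence
\cite{Tao,Walsh,Austin}. We allow a dual function to carry an arbitrary invariant
function of $\lambda$ as a weight, and this takes the place of a norm convergence
theorem.

We then climb from $\ZZ$ through a tower of isometric extensions. The strategy of
lifting pointwise convergence along such a tower, starting from a factor over
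which the limit joining is relatively independent, is that of Lesigne
\cite{Lesigne} and Huang, Shao and Ye \cite{HSY}. We carry out each step with the
mean ergodic theorem for matrix valued functions.

\subsection{Organization of the paper}

Section \ref{s-pre} contains definitions and elementary lemmas. The joining
$\lambda$ and the factor $\ZZ$ are constructed in Section \ref{s-join}.
Theorems A and B and Corollary \ref{cor} are proved in Section \ref{s-AB}, and
Theorem C in Section \ref{s-C}.

\section{Preliminaries}\label{s-pre}

\subsection{Factors, models and couplings}

A {\em factor} of $(X,\mu,S)$ is an invariant sub-$\sigma$-algebra, and $\I(S)$
denotes the factor of invariant sets. As $\G$ is countable, every system, and
every factor of one, is isomorphic to an action by homeomorphisms of a compact
metric space with an invariant Borel measure. We call this a {\em compact model}.

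A {\em coupling} of finitely many systems is a probability measure $\lambda$ on
their product with the given marginals. Write $\sigma$ for the diagonal action on
the product. The coupling is {\em $\kappa$-stationary} if
$\sum_g\kappa(g)\sigma^g_*\lambda=\lambda$.

Suppose that couplings $\lambda_n$ of fixed compact models converge weak$^*$ to
$\lambda$. Then
\begin{equation}\label{coupling}
\int\varphi_1\otimes\cdots\otimes\varphi_k\,d\lambda_n\longrightarrow
\int\varphi_1\otimes\cdots\otimes\varphi_k\,d\lambda
\end{equation}
for all bounded measurable $\varphi_i$. Indeed, the marginals do not depend on
$n$, so one may approximate each $\varphi_i$ in $L^1$ by a continuous function
with the same bound.

\subsection{The mean ergodic theorem}

\begin{lem}\label{met}
Let $V_g$, $g\in\G$, be unitary operators on a Hilbert space with
$V_gV_h=V_{hg}$. Let $\kappa$ be generating and put $P=\sum_g\kappa(g)V_g$.
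A vector fixed by $P$ or by $P^*$ is fixed by every $V_g$. As $H\to\infty$, the
operators $\sum_g\kappa_H(g)V_g$ converge strongly to the orthogonal projection
onto these vectors.
\end{lem}

\begin{proof}
If $Pv=v$, then $v$ is a convex combination of the vectors $V_gv$, which all have
norm $\|v\|$. By strict convexity $V_gv=v$ on the support of $\kappa$, and hence
for all $g$. The same argument applies to $P^*$. Since
$\sum_g\kappa_H(g)V_g=\frac1H\sum_{j=1}^HP^j$, the last assertion is von Neumann's
theorem for the contraction $P$.
\end{proof}

\subsection{Isometric extensions and distal factors}\label{ss-distal}

Let $\Y$ be a factor of $(X,\mu,S)$. An {\em eigenvector over $\Y$} is a bounded
measurable map $\Phi:X\to\C^r$ such that
\begin{equation}\label{eigen}
\Phi(S^gx)=\rho(g,x)\Phi(x)\quad\text{a.e.},
\end{equation}
where $\rho(g,\cdot):X\to U(r)$ is $\Y$-measurable and
$\rho(hg,x)=\rho(h,S^gx)\rho(g,x)$. Note that $\Phi-\E(\Phi|\Y)$ satisfies
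\eqref{eigen} with the same $\rho$. A factor $\W\supset\Y$ is {\em isometric over
$\Y$} if the coordinates of the $\W$-measurable eigenvectors over $\Y$ span a dense
subspace of $L^2(\W)$.

A factor is {\em distal} if it is the last term of an increasing family of factors
$(\Y_\theta)_{\theta\le\theta_0}$, indexed by countable ordinals, in which $\Y_0$ is
trivial, $\Y_{\theta+1}$ is isometric over $\Y_\theta$, and
$\Y_\theta=\bigvee_{\theta'<\theta}\Y_{\theta'}$ at limit ordinals. A system is
distal if its whole $\sigma$-algebra is. For ergodic systems these are the usual
notions of Furstenberg and Zimmer; see \cite[Chapters 9 and 10]{Glasner}. A tower
of this kind for an action of $\G^d$ is also one for each $S_i$, so the second
assertion of Theorem A follows from the first.

\begin{lem}\label{join}
If $\W$ is isometric over $\Y$ and $\V$ is any factor, then $\W\vee\V$ is
isometric over $\Y\vee\V$. A join of finitely many distal factors is distal.
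\end{lem}

\begin{proof}
Let $\Phi$ be $\W$-measurable and satisfy \eqref{eigen}, and let $v$ be
$\V$-measurable with $|v|=1$. Then $v\Phi$ is an eigenvector over $\Y\vee\V$, with
cocycle $v(S^gx)\overline{v(x)}\rho(g,x)$. Every bounded $\V$-measurable function
is a linear combination of such $v$, which gives the first assertion. For the
second, follow a tower for one factor by the join of that factor with a tower for
the next.
\end{proof}

\subsection{Arrays and their means}

An {\em array} on $(X,\mu)$ is a uniformly bounded family $a=(a_g)_{g\in\G}$ of
measurable functions. For an admissible $\beta$, and $\kappa$ as in (S), put
$$\|a\|_\beta^2=\int\limsup_{N\to\infty}\sum_g\beta_N(g)|a_g|^2\,d\mu,
\qquad (K_Ha)_g=\sum_h\kappa_H(h)\,a_{hg}.$$
We regard $L\in L^2(\mu)$ as a family independent of $g$, so that
$\|L\|_\beta=\|L\|_2$. By Minkowski's inequality $\|\cdot\|_\beta$ is a seminorm.

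\begin{de}
The array $a$ {\em has mean} $L\in L^2(\mu)$ if
$$\lim_{H\to\infty}\|K_Ha-L\|_\beta=0$$
for every admissible $\beta$ and every generating $\kappa$ for which (S) holds.
\end{de}

\begin{lem}\label{array}
\begin{enumerate}
\item If $a$ has mean $L$, then $\sum_g\beta_N(g)a_g\to L$ a.e.\ for every
admissible $\beta$. In particular $L$ is bounded and $\|L\|_2\le\|a\|_\beta$.
\item For a system $(X,\mu,S)$ and $f\in L^\infty(\mu)$, the array
$(f\circ S^g)$ has mean $\E(f|\I(S))$.
\item Let $b$ be an array. The functions $f\in L^\infty(\mu)$ for which
$(b_g\cdot f\circ S^g)$ has a mean form a linear space. It contains every bounded
function in its $L^2$-closure.
\item Let $\tilde X\to X$ be a measure preserving map, let $\tilde a$ be an array
on $\tilde X$ with mean $\tilde L$, and let $J\in L^\infty(\tilde X)$. Then the
array $a_g=\E(J\tilde a_g|X)$ has mean $L=\E(J\tilde L|X)$.
\end{enumerate}
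\end{lem}

\begin{proof}
(1) By (S), $\|\kappa_H*\beta_N-\beta_N\|_{\ell^1}\to0$ for each fixed $H$.
Therefore
$$\limsup_N\Big|\sum_g\beta_N(g)a_g-L\Big|^2
\le\limsup_N\sum_g\beta_N(g)\,|(K_Ha)_g-L|^2 .$$
Integrate and let $H\to\infty$.

(2) By (P) and bounded convergence,
\begin{equation}\label{single}
\int\lim_N\sum_g\beta_N(g)\,\psi\circ S^g\,d\mu=\int\psi\,d\mu,
\qquad\psi\in L^\infty(\mu).
\end{equation}
Put $P_Hf=\sum_h\kappa_H(h)f\circ S^h$ and $L=\E(f|\I(S))$. Then
$(K_Ha)_g-L=(P_Hf-L)\circ S^g$. Hence $\|K_Ha-L\|_\beta=\|P_Hf-L\|_2$, which tends
to $0$ by Lemma \ref{met}.

(3) Assume $|b_g|\le1$ and write $a(f)_g=b_g\cdot f\circ S^g$. Since
$|(K_Ha(f))_g|^2\le(P_H|f|^2)\circ S^g$, formula \eqref{single} gives
$$\|a(f)\|_\beta\le\|f\|_2,\qquad\|K_Ha(f)\|_\beta\le\|f\|_2 .$$
Let $f^{(n)}\to f$ in $L^2$, and let $a(f^{(n)})$ have mean $L_n$. By (1) and the
first bound, $L_n$ converges in $L^2$ to some $L$. By the second bound,
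$$\limsup_H\|K_Ha(f)-L\|_\beta\le\|f-f^{(n)}\|_2+\|L_n-L\|_2$$
for every $n$. So $a(f)$ has mean $L$.

(4) We have
$|(K_Ha)_g-L|^2\le\|J\|_\infty^2\,\E\big(|(K_H\tilde a)_g-\tilde L|^2\,\big|\,X\big)$.
All these functions are uniformly bounded, so the reverse Fatou lemma gives
$\|K_Ha-L\|_\beta\le\|J\|_\infty\|K_H\tilde a-\tilde L\|_\beta$.
\end{proof}

\section{An invariant joining and its dual functions}\label{s-join}

\subsection{Stationary couplings with a distal system}

\begin{prop}\label{stiff}
Let $\kappa$ be generating, and let $\lambda$ be a $\kappa$-stationary coupling of
a system $U$ and a distal system $D$. Then $\lambda$ is invariant under $\sigma$.
\end{prop}

\begin{proof}
Let $\mathcal U$ be the $\sigma$-algebra of $U$ and let $(\Y_\theta)$ be a tower
for $D$. We show by induction on $\theta$ that $\sigma^g_*\lambda$ and $\lambda$
agree on $\mathcal U\otimes\Y_\theta$ for all $g$. Both measures are couplings of
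the same two systems. It is therefore enough to compare them on products
$\psi\otimes\varphi$, where $\psi$ is bounded and $\varphi$ runs through a set
with dense span in $L^2(\Y_\theta)$. This settles $\theta=0$ and the limit
ordinals.

Suppose that $\lambda$ is invariant on $\B=\mathcal U\otimes\Y_\theta$. Let $\Phi$
be an eigenvector over $\Y_\theta$ with cocycle $\rho$, and view both as functions
on $U\times D$. The operators
$$V_g\Xi=\rho(g,\cdot)^{-1}\,(\Xi\circ\sigma^g)$$
are unitary on $L^2(\B,\lambda;\C^r)$, and $V_gV_h=V_{hg}$. Put
$\Psi=\E_\lambda(\Phi|\B)$. For bounded $\B$-measurable $\Xi$, equation
\eqref{eigen} gives
\begin{equation}\label{pair}
\int\langle\Xi,\Phi\rangle_{\C^r}\circ\sigma^g\,d\lambda
=\int\langle V_g\Xi,\Phi\rangle_{\C^r}\,d\lambda=\langle V_g\Xi,\Psi\rangle .
\end{equation}
Average this over $g$ with weights $\kappa(g)$. By stationarity,
$\langle P\Xi,\Psi\rangle=\langle\Xi,\Psi\rangle$, where $P=\sum_g\kappa(g)V_g$.
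Thus $P^*\Psi=\Psi$, and Lemma \ref{met} shows that every $V_g$ fixes $\Psi$. So
\eqref{pair} does not depend on $g$. Taking for $\Xi$ a bounded function on $U$
times a basis vector of $\C^r$ completes the inductive step.
\end{proof}

\subsection{Construction of the joining}\label{ss-setup}

Let $d\ge2$ and let $T_1,\ldots,T_d$ be commuting actions on $(X,\mu)$. We work in
a compact model of the $\G^d$-action. For $2\le i<d$ fix a distal factor of
$(X,\mu,S_i)$, with compact model $D_i$ and factor map $\pi_i:X\to D_i$. Let
$D_1=(X,\mu,S_1)$ and $\pi_1=\mathrm{id}$. We write the action on $D_i$ as
$y\mapsto gy$, and set
$$\Omega=D_1\times\cdots\times D_{d-1}\times X,$$
$$\sigma^g(y_1,\ldots,y_{d-1},z)=(gy_1,\ldots,gy_{d-1},S_d^gz),\qquad
\iota(x)=(\pi_1x,\ldots,\pi_{d-1}x,x).$$
Fix a generating measure $\gamma$, define $\gamma_n$ as in \eqref{kappa}, and
consider the couplings
$$\lambda_n=\sum_t\gamma_n(t)\,(\sigma^t\circ\iota)_*\mu .$$

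\begin{prop}\label{ext}
There are a weak$^*$ limit point $\lambda$ of $(\lambda_n)$, an extension
$$p:(\tilde X,\tilde\mu,\tilde T_1,\ldots,\tilde T_{d-1})\longrightarrow
(X,\mu,T_1,\ldots,T_{d-1})$$
of $\G^{d-1}$-systems, and maps $\eta_i:\tilde X\to D_i$ for $i<d$, such that:
\begin{enumerate}
\item $\eta_i\circ\tilde S_i^g=g\eta_i$ a.e., where
$\tilde S_i^g=\tilde T_1^g\cdots\tilde T_i^g$;
\item the map $\xi=(\eta_1,\ldots,\eta_{d-1},p)$ sends $\tilde\mu$ to $\lambda$;
\item $\lambda$ is invariant under $\sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $G=\G^{d-1}$ act on $X$ by $T^{\bf g}=T_1^{g_1}\cdots T_{d-1}^{g_{d-1}}$. For
$t\in\G$ and $i<d$ put
$$\eta_i^t=\pi_i\circ S_i^t\circ(S_d^t)^{-1}
=\pi_i\circ(T_{i+1}^t\cdots T_d^t)^{-1}.$$
The map $T_{i+1}^t\cdots T_d^t$ commutes with every $S_i^g$, so
\begin{equation}\label{equiv}
\eta_i^t\circ S_i^g=g\eta_i^t\quad\text{a.e.}
\end{equation}

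On the compact metrizable space $\tilde X=X\times\prod_{i<d}D_i^G$ define a
continuous action of $G$ by
$$\tilde T^{\bf h}\big(x,(\omega_i({\bf g}))_{i,{\bf g}}\big)
=\big(T^{\bf h}x,(\omega_i({\bf gh}))_{i,{\bf g}}\big).$$
Let $p(x,\omega)=x$ and $\eta_i(x,\omega)=\omega_i({\bf e})$, where ${\bf e}$ is
the identity of $G$. Each map
$$\Theta_t(x)=\big(x,(\eta_i^t(T^{\bf g}x))_{i,{\bf g}}\big)$$
is $G$-equivariant. Hence $\tilde\mu_n=\sum_t\gamma_n(t)(\Theta_t)_*\mu$ is
$G$-invariant and projects to $\mu$. By \eqref{equiv}, it is carried by the closed
set on which all the identities in (1) hold. Moreover
$\xi\circ\Theta_t\circ S_d^t=\sigma^t\circ\iota$, so $\xi_*\tilde\mu_n=\lambda_n$.
Let $\tilde\mu$ be a weak$^*$ limit point of $(\tilde\mu_n)$ and put
$\lambda=\xi_*\tilde\mu$. Then (1) and (2) hold.

We turn to (3). Since $\|\gamma*\gamma_n-\gamma_n\|_{\ell^1}\le2/n$, the coupling
$\lambda$ is $\gamma$-stationary, and so are its marginals on subproducts. Let
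$R^g=T_2^g\cdots T_d^g$, so that $S_d^g=R^gS_1^g$ and $R$ commutes with $S_1$. By
\eqref{coupling} and Lemma \ref{met}, for bounded $\varphi,\psi$ on $X$,
$$\int\varphi(y_1)\psi(z)\,d\lambda
=\lim_n\sum_t\gamma_n(t)\int\varphi\cdot\psi\circ R^t\,d\mu
=\int\varphi\cdot\E(\psi|\I(R))\,d\mu .$$
We have $\E(\psi\circ S_d^g|\I(R))=\E(\psi|\I(R))\circ S_1^g$. The last integral is
therefore unchanged when $\varphi,\psi$ are replaced by $\varphi\circ S_1^g$ and
$\psi\circ S_d^g$. So the marginal of $\lambda$ on $D_1\times X$ is invariant. Now
adjoin $D_2,\ldots,D_{d-1}$ one at a time, applying Proposition \ref{stiff} at
each step.
\end{proof}

\subsection{Dual functions}

We call $F(y)=\prod_{i<d}\varphi_i(y_i)$, with $\varphi_i\in L^\infty(D_i)$, a
{\em product function} on $\Omega$.

\begin{de}
A {\em dual function} is a function on $X$ of the form
$$u(z)=\E_\lambda(J\cdot F\,|\,z),$$
where $F$ is a product function and $J\in L^\infty(\lambda)$ is invariant under
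$\sigma$. Let $\ZZ$ be the $\sigma$-algebra on $X$ generated by all dual functions.
\end{de}

As both $\lambda$ and $J$ are invariant,
\begin{equation}\label{slide}
u(S_d^gz)=\E_\lambda\big(J\cdot(F\circ\sigma^g)\,\big|\,z\big)\quad\text{a.e.}
\end{equation}
In particular $\ZZ$ is a factor of $(X,\mu,S_d)$.

\begin{lem}\label{indep}
Let $\Y\supset\ZZ$ be a factor of $(X,\mu,S_d)$. Let $\CC$ be the
$\sigma$-algebra on $(\Omega,\lambda)$ generated by the invariant sets, the
coordinates $y_1,\ldots,y_{d-1}$, and the $\Y$-measurable functions of $z$. Then
$$\E_\lambda(\psi(z)|\CC)=\E_\mu(\psi|\Y)(z)\qquad\text{for all }\psi\in L^\infty(\mu).$$
\end{lem}

\begin{proof}
We may assume $\E_\mu(\psi|\Y)=0$. Let $J,F,u$ be as above and let
$v\in L^\infty(\Y)$. Since $vu$ is $\Y$-measurable,
$$\int\psi(z)\,v(z)\,JF\,d\lambda=\int\psi\,vu\,d\mu=0 .$$
The functions $v(z)JF$ span a dense subspace of $L^2(\CC)$.
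\end{proof}

\section{Proof of Theorem A and Theorem B}\label{s-AB}

\subsection{Another form of Theorem A}

By Lemma \ref{array}(1), Theorem A is contained in the next statement.

\begin{thm}\label{main}
Under the hypotheses of Theorem A, the array
$\big(\prod_{i=1}^df_i\circ S_i^g\big)_{g\in\G}$ has a mean.
\end{thm}

For $d=1$ this is Lemma \ref{array}(2). Let $d\ge2$, and assume the theorem for
$d-1$ commuting actions on any standard probability space. In Subsection
\ref{ss-setup} choose the systems $D_i$ so that $f_i$ factors through $\pi_i$ for
each $i<d$. We keep the notation of Section \ref{s-join}.

Call a factor $\Y$ of $(X,\mu,S_d)$ {\em good} if the array
\begin{equation}\label{good}
a_g(x)=F(\sigma^g\iota x)\,f(S_d^gx)
=\prod_{i<d}\varphi_i(\pi_iS_i^gx)\cdot f(S_d^gx)
\end{equation}
has a mean for every product function $F$ and every $f\in L^\infty(\Y)$. By Lemma
\ref{array}(3), it suffices to check this for a set of bounded functions $f$ with
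dense span in $L^2(\Y)$.

\subsection{The factor generated by the dual functions}

\begin{prop}\label{base}
The factor $\ZZ$ is good.
\end{prop}

\begin{proof}
The dual functions include the constants and are closed under complex
conjugation. Their finite products therefore span a dense subspace of $L^2(\ZZ)$.
So let $f=u_1\cdots u_m$, where
$$u_l=\E_\lambda\Big(J_l\prod_{i<d}\varphi_{i,l}(y_i)\,\Big|\,z\Big).$$
By \eqref{slide} and Proposition \ref{ext},
\begin{equation}\label{one}
u_l\circ S_d^g=\E_{\tilde\mu}\Big((J_l\circ\xi)\prod_{i<d}
\varphi_{i,l}\circ\eta_i\circ\tilde S_i^g\,\Big|\,X\Big).
\end{equation}

Let $\hat X$ be the relatively independent product of $m$ copies of $\tilde X$
over $X$. It carries commuting actions $\hat T_1,\ldots,\hat T_{d-1}$, acting
diagonally, with partial products $\hat S_i$. For a point
$\hat x=(\tilde x_1,\ldots,\tilde x_m)$ above $x$ put
$$\hat J(\hat x)=\prod_{l=1}^mJ_l(\xi\tilde x_l),\qquad
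\hat f_i(\hat x)=\varphi_i(\pi_ix)\prod_{l=1}^m\varphi_{i,l}(\eta_i\tilde x_l).$$
Multiplying the identities \eqref{one} and using conditional independence over
$X$, we see that the array \eqref{good} equals
$$a_g=\E\Big(\hat J\prod_{i<d}\hat f_i\circ\hat S_i^g\,\Big|\,X\Big).$$
For $2\le i<d$, the function $\hat f_i$ is measurable with respect to the join of
$m+1$ factors of $(\hat X,\hat S_i)$, each isomorphic to $D_i$. This join is
distal by Lemma \ref{join}. By the inductive hypothesis,
$\big(\prod_{i<d}\hat f_i\circ\hat S_i^g\big)$ has a mean. By Lemma
\ref{array}(4), so does $a$.
\end{proof}

\subsection{Isometric extensions}

\begin{prop}\label{lift}
If $\Y\supset\ZZ$ is good and $\W$ is isometric over $\Y$, then $\W$ is good.
\end{prop}

\begin{proof}
Let $\Phi:X\to\C^r$ be an eigenvector over $\Y$ for the action $S_d$, with cocycle
$\rho$. Since $\Y$ is good, we may subtract $\E(\Phi|\Y)$ and assume
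$\E(\Phi|\Y)=0$. Fix a product function $F$. It is enough to show that the
$\C^r$-valued array
$$a_g(x)=F(\sigma^g\iota x)\,\Phi(S_d^gx)$$
has mean $0$. Fix an admissible $\beta$ and a measure $\kappa$ as in (S). We regard
functions on $X$ as functions of the last coordinate of $\Omega$.

Put $\Sigma=\E(\Phi\Phi^*|\Y)$, and let $Q(z)$ be the orthogonal projection of
$\C^r$ onto the range of $\Sigma(z)$. Then $Q$ is $\Y$-measurable. Also
$\Phi=Q\Phi$ a.e., because
$\int|(I-Q)\Phi|^2d\mu=\int\mathrm{tr}\big((I-Q)\Sigma\big)d\mu=0$. Define a matrix
valued function on $\Omega$ by
$$M_H=\sum_h\kappa_H(h)\,(F\circ\sigma^h)\,\rho(h,\cdot).$$
By \eqref{eigen}, $(K_Ha)_g(x)=(M_HQ\Phi)(\sigma^g\iota x)$ for a.e.\ $x$. Hence
\begin{equation}\label{dom}
|(K_Ha)_g(x)|^2\le\|\Phi\|_\infty^2\,G_H(\sigma^g\iota x),
\qquad\text{where }G_H=\|M_HQ\|_{HS}^2
\end{equation}
and $\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm.

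\medskip
\noindent{\em Step 1: a bound by an integral against $\lambda$.} Expanding the
square,
$$G_H=\sum_{h,h'}\kappa_H(h)\kappa_H(h')\,(F\circ\sigma^h)\,
\overline{(F\circ\sigma^{h'})}\ \mathrm{tr}\big(\rho(h,\cdot)Q\rho(h',\cdot)^*\big).$$
This series converges uniformly, and each term is a product function times a
bounded $\Y$-measurable function of $z$. As $\Y$ is good, Lemma \ref{array}(1)
shows that $\sum_g\beta_N(g)G_H(\sigma^g\iota x)$ converges a.e., and that the
limit is the same as for the admissible family $(\gamma_n)$. By bounded
convergence and \eqref{coupling}, the integral of this limit is
$\lim_n\int G_H\,d\lambda_n=\int G_H\,d\lambda$. So \eqref{dom} gives
\begin{equation}\label{key}
\|K_Ha\|_\beta^2\le\|\Phi\|_\infty^2\int\|M_HQ\|_{HS}^2\,d\lambda .
\end{equation}

\medskip
\noindent{\em Step 2: this integral tends to zero.} On the space of $r\times r$
matrix valued functions in $L^2(\lambda)$, the operators
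$$V_g\Xi=(\Xi\circ\sigma^g)\,\rho(g,\cdot)$$
are unitary and satisfy $V_gV_h=V_{hg}$. Since $M_H=\sum_h\kappa_H(h)V_h(F\cdot I)$,
Lemma \ref{met} shows that $M_H$ converges in $L^2(\lambda)$ to a bounded function
$M$ fixed by every $V_g$. Consequently
$$(M\Phi)\circ\sigma^g=(M\circ\sigma^g)\rho(g,\cdot)\Phi=M\Phi .$$

Let $\CC$ be as in Lemma \ref{indep}. The function $M$ is $\CC$-measurable because
each $M_H$ is. The function $M\Phi$ is $\CC$-measurable because it is invariant.
By Lemma \ref{indep},
$$M\Phi=\E_\lambda(M\Phi|\CC)=M\,\E(\Phi|\Y)=0 .$$
A second use of that lemma gives
$$M\Sigma M^*=\E_\lambda(M\Phi\Phi^*M^*|\CC)=0 .$$
Thus $M\Sigma^{1/2}=0$, which means that $MQ=0$. The right side of \eqref{key}
therefore tends to $0$ as $H\to\infty$.
\end{proof}

\subsection{Proof of Theorem A}

Let $(\Y_\theta)_{\theta\le\theta_0}$ be a tower for a distal factor of
$(X,\mu,S_d)$ with respect to which $f_d$ is measurable. We claim that every
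$\ZZ\vee\Y_\theta$ is good. For $\theta=0$ this is Proposition \ref{base}. The
passage from $\theta$ to $\theta+1$ follows from Lemma \ref{join} and Proposition
\ref{lift}. At a limit ordinal, the bounded functions measurable at earlier stages
are dense in $L^2$, and Lemma \ref{array}(3) applies.

The case $\theta=\theta_0$ shows that $\big(\prod_{i\le d}f_i\circ S_i^g\big)$ has a
mean. This completes the induction on $d$, and proves Theorem \ref{main} and
Theorem A. \qed

\subsection{Proof of Theorem B}

Write ${\bf S}^g=S_1^g\times\cdots\times S_d^g$ and ${\bf x}=(x,\ldots,x)$. Choose a
countable dense subset $\mathcal A$ of $C(X^d)$ consisting of finite sums of tensor
products of continuous functions. For $F\in\mathcal A$, the array
$F({\bf S}^g{\bf x})$ has a mean $L_F$ by Theorem \ref{main}. Hence, for every
admissible $\beta$ and a.e.\ $x$, the measures in Theorem B converge to the
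probability measure $\mu_x$ determined by $\int F\,d\mu_x=L_F(x)$,
$F\in\mathcal A$.

For $h\in\G$ the family $(\delta_h*\beta_N)$ is again admissible, with
$\delta_h*\kappa*\delta_{h^{-1}}$ in place of $\kappa$. Its limit measure is both
$\mu_x$ and ${\bf S}^h_*\mu_x$. So $\mu_x$ is invariant for a.e.\ $x$.

Finally, $P_HF=\sum_h\kappa_H(h)F\circ{\bf S}^h$ is continuous. The statement that
$F({\bf S}^g{\bf x})$ has mean $L_F$ therefore gives
$$\lim_{H\to\infty}\int\!\!\int|P_HF-L_F(x)|^2\,d\mu_x\,d\mu(x)=0 .$$
By Lemma \ref{met} and Fatou's lemma, for a.e.\ $x$ the function
$\E_{\mu_x}(F|\I({\bf S}))$ is constant for every $F\in\mathcal A$. Thus $\mu_x$ is
ergodic. \qed

\subsection{Proof of Corollary \ref{cor}}

(1) For an integrable function, the averages in (P) converge in $L^1$ to its
conditional expectation on the invariant sets, by Lemma \ref{array} and
approximation. This is then also their a.e.\ limit. Theorem A applies to the
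truncations $f_i^{(k)}=f_i1_{\{|f_i|\le k\}}$. By telescoping and H\"older's
inequality, the $\limsup$ in $N$ of the absolute difference between the averages
\eqref{avg} for $(f_i)$ and for $(f_i^{(k)})$ is at most
$$\sum_{i=1}^d\E\big(|f_i-f_i^{(k)}|^{p_i}\,\big|\,\I(S_i)\big)^{1/p_i}
\prod_{j\ne i}\E\big(|f_j|^{p_j}\,\big|\,\I(S_j)\big)^{1/p_j}.$$
This tends to $0$ a.e.\ as $k\to\infty$.

(2) We use Austin's multiple recurrence theorem \cite{Austin}, applied with an
additional trivial first action. It states that if $\mu(B)>0$, then
$$\lim_{N\to\infty}\frac1{|F_N|}\sum_{g\in F_N}
\mu\big(B\cap(S_1^g)^{-1}B\cap\cdots\cap(S_d^g)^{-1}B\big)>0 .$$
By Theorem A the density in question exists a.e. Let $B$ be the set of $x\in A$ at
which it vanishes. Since $B\subset A$, the limit above is $0$ for this $B$, by
bounded convergence. Hence $\mu(B)=0$. \qed

\section{Proof of Theorem C}\label{s-C}

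\subsection{The action}

For $j\ge1$ let $q_j=2^{j+4}$ and $h_j=q_1\cdots q_{j-1}$, so that
$\sum_j1/q_j=1/16$. Let $Z=\varprojlim\Z/h_j\Z$. Each $z\in Z$ has an expansion
$z=\sum_jz_jh_j$ with digits $0\le z_j<q_j$. Outside a countable invariant set,
which we discard, $z$ and $z+n$ differ in only finitely many digits for each
$n\in\Z$.

Let $Y$ be the compact group of all $\pm1$-valued functions on the pairs $(j,c)$
with $j\ge1$ and $c\in\Z/q_j\Z$. Give $X=Z\times Y\times\{\pm1\}$ its Haar measure.
Put
$$\chi_n(z,y)=\prod_{j\ge1}y\big(j,(z+n)_j\big)\,y(j,z_j).$$
All but finitely many factors are $1$. The function $\chi_n$ is a character in $y$,
and $\chi_{n+m}(z,y)=\chi_n(z+m,y)\chi_m(z,y)$. Define $r(z)\in Y$ by letting
$r(z)(j,c)=-1$ exactly when $c\equiv z_j+1\pmod{q_j}$. Set
$$T(z,y,\epsilon)=(z+1,y,\epsilon\chi_1(z,y)),\qquad
R(z,y,\epsilon)=(z,r(z)y,\epsilon).$$
Both maps preserve the measure, and a direct computation gives
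$$T^{-n}RT^n(z,y,\epsilon)=\big(z,\ r(z+n)y,\ \epsilon\,\chi_n(z,r(z+n))\big).$$
These maps fix $z$ and multiply $(y,\epsilon)$ by an element depending only on $z$.
They are therefore commuting involutions, and $T,R$ define an action of
$(\Z/2\Z)\wr\Z$.

Consider the successive factors $Z$, $Z\times Y$ and $X$. At each stage, every
element of the group translates the new coordinate by an amount depending only on
the earlier coordinates. The characters of the new coordinate, multiplied by
unimodular functions of the earlier ones, are thus eigenvectors over the previous
factor. So the action is distal.

\subsection{Divergence}

Let $S=RTR$ and $f(z,y,\epsilon)=\epsilon$. Then
\begin{align*}
f(T^nx)f(S^nx)&=\chi_n(z,y)\,\chi_n(z,r(z)y)=\chi_n(z,r(z))\\
&=(-1)^{\#\{j\,:\,n\in E_j(z)\}},
\end{align*}
where $E_j(z)=\{n\ge0:(z+n)_j\equiv z_j+1\pmod{q_j}\}$.

By the Borel--Cantelli lemma, for a.e.\ $z$ we have $z_j<q_j-4$ for all large $j$.
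Fix such $z$ and $j$, and let $N=mh_j$ with $m\in\{2,4\}$. The sets $E_i(z)$ meet
$[0,N)$ as follows.
\begin{itemize}
\item Adding $n<N$ to $z$ produces no carry out of the $j$-th digit. So $E_i(z)$
misses $[0,N)$ for $i>j$.
\item The set $E_j(z)\cap[0,N)$ is an interval of length $h_j$.
\item For $i<j$, the set $E_i(z)$ occupies a proportion $1/q_i$ of $[0,N)$, because
$h_{i+1}$ divides $N$. Together these sets occupy a proportion at most $1/16$.
\end{itemize}
It follows that
$$\Big|\frac1N\sum_{n=0}^{N-1}f(T^nx)f(S^nx)-\Big(1-\frac2m\Big)\Big|\le\frac18 .$$
For a.e.\ $x$ and all large $j$, the average is thus at most $1/8$ at $N=2h_j$ and
at least $3/8$ at $N=4h_j$. The averages diverge a.e. By Fatou's lemma their
integrals also diverge, so they do not converge in $L^2$. \qed

\end{document}
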